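\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The variational characterization of $J$-holomorphic curves]
{A short proof of the variational characterization of $J$-holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arezzo and Sun showed that a surface in a symplectic manifold is $J$-holomorphic if its area, viewed as a function of the ambient potential, has a critical point or a compatible stable point. In this paper we derive their theorem from the chain rule for $dd^c$. The proof uses no connection, distance function or K\"ahler angle, allows arbitrary self-intersections, and removes the compatibility assumption. Their results on projectively induced variations are then obtained by linear algebra at one point.
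\end{abstract}

\maketitle

\section{Introduction}

\noindent A closed complex curve in a K\"ahler manifold has least area among homologous surfaces. In the opposite direction, stable minimal surfaces are known to be holomorphic only under strong hypotheses, as in the work of Lawson-Simons (\cite{LS}), Siu-Yau (\cite{SY}) and Micallef (\cite{Mi}). Arezzo and Sun (\cite{AS1}) found a converse valid in every symplectic manifold, by fixing the surface and moving the ambient metric. Our purpose is to give an elementary proof of their result.

\vspace{.1in}

\noindent We begin with the setting. Let $(M^{2n},\bar\omega)$ be a symplectic manifold with a compatible almost complex structure $J$. For a function $\psi$ write $d^c\psi=-d\psi\circ J$, and for a $2$-form $\beta$ let $h_\beta$ be the quadratic form
\begin{equation*}
h_\beta(X)=\beta(X,JX).
\end{equation*}
The form $\beta$ \emph{tames} $J$ when $h_\beta$ is positive definite. Let $\HH$ be the set of smooth real functions $\rho$ for which $\bar\omega_\rho=\bar\omega+dd^c\rho$ tames $J$, and let $\bar g_\rho$ be the metric with quadratic form $h_{\bar\omega_\rho}$. Given a smooth immersion $F:\Sigma\to M$ of a closed surface, put $g_\rho=F^*\bar g_\rho$, denote its area measure by $d\mu_\rho$, and set
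\begin{equation*}
\A(\rho)=\int_\Sigma d\mu_\rho .
\end{equation*}
We call $F$ \emph{$J$-holomorphic} if every plane $F_*T_x\Sigma$ is $J$-invariant. The manifold $M$ need not be compact; all our variations have compact support.

\begin{definition}[\cite{AS1}]\label{def}
For a smooth path $\phi(t)$ in $\HH$ write $\A(t)=\A(\phi(t))$. A potential $\rho\in\HH$ is a \textbf{critical point} if $\A'(0)=0$ for all paths with $\phi(0)=\rho$, and a \textbf{stable point} if $\A''(0)\geq0$ for all such paths. A stable point is \textbf{compatible} if $\bar\omega_\rho$ is compatible with $J$.
\end{definition}

\noindent When $F$ is $J$-holomorphic, $d\mu_\rho=F^*\bar\omega_\rho$ for the complex orientation, so $\A$ is constant by Stokes' theorem. The main theorem of Arezzo-Sun is the converse, and it has two parts.

\vspace{.1in}

\noindent\textbf{Theorem \ref{critical}:} {\it If $\A$ has a critical point in $\HH$, then $F$ is $J$-holomorphic.}

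\vspace{.1in}

\noindent\textbf{Theorem \ref{stable}:} {\it If $\A$ has a stable point in $\HH$, compatible or not, then $F$ is $J$-holomorphic.}

\vspace{.1in}

\noindent These contain Theorems 2.5, 3.2 and 3.4 of \cite{AS1}; for the noncompact surfaces allowed in the last of these, see Remark \ref{noncompact}. (Numbers and comments refer to the arXiv version of \cite{AS1}.)

\vspace{.1in}

\noindent In \cite{AS1} the first variation is expanded in a frame adapted to the K\"ahler angle and tested on the squared distance from the surface. Stable points are handled by a separate computation with normal extensions of functions. Arezzo and Sun later extended the results to currents of any dimension (\cite{AS2}). The shortest earlier proof we know for critical points is that of Cheng-Karigiannis-Madnick (\cite{CKM}, Theorem B for $\mathrm U(m)$-structures). It avoids the K\"ahler angle, but still expresses $dd^c$ through the Levi-Civita connection and needs the smoothness and the Hessian of the squared distance, computed in Fermi coordinates. The squared distance fails to be smooth at a transverse double point, and \cite{CKM} assumes that $F$ is an embedding.

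\vspace{.1in}

\noindent None of these tools is needed. We take a coordinate function $f$ vanishing on a small piece of the surface, and test the first variation on a smoothing of $|f|$. The chain rule produces a bounded term and a nonnegative term, and the latter blows up unless that piece is $J$-holomorphic. Other sheets of the immersion contribute with the same sign, so they can be ignored. Theorem \ref{stable} then follows by replacing $t$ with $\pm t^2$.

\vspace{.1in}

\noindent Both ingredients of this argument have precedents. On a complex manifold, Sibony (\cite{Si}, Proposition 3.1) tests a positive $dd^c$-closed current on $r^2$, where $r$ vanishes on the whole support of the current, and deduces that the current annihilates $\partial r$. The first variation at a critical point is a current of this kind, and our proof can be read as a local version of his computation. The smoothing $\sqrt{f^2+\eps^2}$ is the one familiar from Kato's inequality (\cite{Ka}).

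\vspace{.1in}

\noindent Arezzo and Sun also showed that finitely many directions, coming from a projective embedding, suffice to detect holomorphicity. Their three results of this type (\cite{AS1}, Theorems 4.1, 5.1 and 6.1) are cases of one statement. Here $\sigma_A$ is the derivative of the Fubini-Study form $\omega_{FS}$ along the flow $[Z]\mapsto[e^{tA}Z]$.

\vspace{.1in}

\noindent\textbf{Theorem \ref{projective}:} {\it Let $M$ be compact, $\rho\in\HH$, and let $\iota:M\to\CP^N$ be a smooth map such that $\iota^*\omega_{FS}$ tames $J$. If $\A''(0)\geq0$ along $\bar\omega_\rho+t\,\iota^*\sigma_A$ for every Hermitian matrix $A$, then $F$ is $J$-holomorphic.}

\vspace{.1in}

\noindent Section 2 treats critical points and Section 3 stable points. The main theorem is complete after Theorem \ref{stable}. The rest of Section 3 shows that stability along straight lines is already enough, and Section 4 applies this to projectively induced variations.

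\vspace{.2in}

\section{Critical points and the chain rule}

\noindent Fix $\rho\in\HH$ and a compactly supported $2$-form $\beta$ on $M$. For small $t$ the form $\bar\omega_\rho+t\beta$ tames $J$ and induces the metric $g_\rho+tF^*h_\beta$ on $\Sigma$. If $\lambda_1,\lambda_2$ are the eigenvalues of $F^*h_\beta$ with respect to $g_\rho$, the corresponding area is
\begin{equation}\label{area}
\A(t)=\int_\Sigma\sqrt{(1+t\lambda_1)(1+t\lambda_2)}\,d\mu_\rho .
\end{equation}
Therefore
\begin{equation}\label{first}
\A'(0)=\frac12\int_\Sigma\Lambda\beta\,d\mu_\rho,\qquad\text{where}\quad
\Lambda\beta:=\lambda_1+\lambda_2=\sum_{i=1}^2\beta(e_i,Je_i).
\end{equation}
Here $e_1,e_2$ is the image under $F_*$ of a $g_\rho$-orthonormal basis of $T_x\Sigma$, and $\Lambda\beta$ is a smooth function on $\Sigma$.

\vspace{.1in}

\noindent For smooth functions $f$ on $M$ and $u$ on $\mathbb R$ we have $d^c(u(f))=u'(f)\,d^cf$. This and the definition of $d^c$ give
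\begin{gather}
dd^c(u(f))=u''(f)\,df\wedge d^cf+u'(f)\,dd^cf,\label{chain}\\
(df\wedge d^cf)(X,JX)=df(X)^2+df(JX)^2.\label{square}
\end{gather}

\begin{theorem}\label{critical}
If $\A$ has a critical point in $\HH$, then $F$ is $J$-holomorphic.
\end{theorem}

\textbf{Proof:} Let $\rho$ be critical and let $x\in\Sigma$. Since $F$ is an immersion, it maps some open neighborhood $U$ of $x$ into the slice $\{y_3=\dots=y_{2n}=0\}$ of a chart around $F(x)$. Fix $j\geq3$, and let $f$ be $y_j$ times a cutoff function supported in the chart and equal to $1$ near $F(x)$. Then $f\circ F=0$ on $U$, and $q:=\Lambda(df\wedge d^cf)\geq0$ on all of $\Sigma$ by (\ref{square}).

\noindent For $\eps>0$ the function $u(s)=\sqrt{s^2+\eps^2}-\eps$ satisfies
\begin{equation*}
u(0)=0,\qquad |u'|\leq1,\qquad u''>0,\qquad u''(0)=1/\eps .
\end{equation*}
The first variation along $\rho+t\,u(f)$ vanishes, so (\ref{first}) and (\ref{chain}) yield
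\begin{equation*}
\frac1\eps\int_Uq\,d\mu_\rho\leq\int_\Sigma u''(f\circ F)\,q\,d\mu_\rho
=-\int_\Sigma u'(f\circ F)\,\Lambda(dd^cf)\,d\mu_\rho
\leq\int_\Sigma|\Lambda(dd^cf)|\,d\mu_\rho .
\end{equation*}
The right side does not depend on $\eps$, hence $q=0$ on $U$. At $x$ this says, by (\ref{square}), that $dy_j(Je_1)=dy_j(Je_2)=0$. As this holds for every $j\geq3$, the vectors $Je_1$ and $Je_2$ lie in $F_*T_x\Sigma$.
\hfill Q.E.D.

\begin{remark}
\rm The proof uses neither $d\bar\omega=0$ nor compatibility. It also applies to a closed immersed manifold of any dimension $m$: sum over $m$ vectors in (\ref{first}) and take $j>m$.
\end{remark}

\vspace{.2in}

\section{Stable points and $J$-holomorphicity}

\noindent The second part of the main theorem is a consequence of the first.

\begin{theorem}\label{stable}
If $\A$ has a stable point in $\HH$, compatible or not, then $F$ is $J$-holomorphic.
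\end{theorem}

\textbf{Proof:} Let $\rho$ be stable, let $\psi$ be smooth with compact support, and put $b(s)=\A(\rho+s\psi)$. Along the two paths $\rho\pm t^2\psi$ the second derivative of the area at $t=0$ is $\pm2b'(0)$. Both numbers are nonnegative, so $b'(0)=0$. Thus the first variation at $\rho$ vanishes, and Theorem \ref{critical} applies.
\hfill Q.E.D.

\vspace{.1in}

\noindent The argument of \cite{AS1} uses stability only along straight lines, and we now recover this sharper form as well. Differentiating (\ref{area}) twice gives the second variation formula of \cite{AS1} along $\bar\omega_\rho+t\beta$ in the form
\begin{equation}\label{second}
\A''(0)=-\frac14\int_\Sigma(\lambda_1-\lambda_2)^2\,d\mu_\rho .
\end{equation}

\begin{proposition}\label{criterion}
Let $\mathcal B$ be a family of compactly supported $2$-forms on $M$. Assume that for each $p\in M$ and each $a\in T_p^*M$ there is $\beta\in\mathcal B$ with
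\begin{equation}\label{rich}
h_\beta(X)=a(X)^2+a(JX)^2\qquad\text{for all }X\in T_pM.
\end{equation}
If $\A''(0)\geq0$ along $\bar\omega_\rho+t\beta$ for all $\beta\in\mathcal B$, then $F$ is $J$-holomorphic.
\end{proposition}

\textbf{Proof:} By (\ref{second}), for $\beta\in\mathcal B$ we have $\lambda_1=\lambda_2$ everywhere, so $F^*h_\beta$ is a multiple of $g_\rho$ at each point. Let $P=F_*T_x\Sigma$ and $0\neq v\in P$. Take any covector $a$ at $F(x)$ with $a(v)=a(Jv)=0$, and choose $\beta$ as in (\ref{rich}). Then $h_\beta(v)=0$, so $h_\beta$ vanishes on $P$, and hence so does $a$. It follows that $P\subset\mathrm{span}(v,Jv)$. Both spaces are planes, so they are equal.
\hfill Q.E.D.

\begin{theorem}\label{linear}
Let $\rho\in\HH$. If $\A''(0)\geq0$ along $\rho+t\psi$ for every smooth compactly supported $\psi$, then $F$ is $J$-holomorphic.
\end{theorem}

\textbf{Proof:} Given $p$ and $a$, choose a compactly supported $f$ with $f(p)=0$ and $df_p=a$. By (\ref{chain}) and (\ref{square}), the form $\beta=dd^c(f^2/2)$ satisfies (\ref{rich}).
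\hfill Q.E.D.

\begin{remark}\label{noncompact}
\rm Theorem 3.4 of \cite{AS1} allows a noncompact $\Sigma$, with compactly supported variations. The second variation along a line is then the integral (\ref{second}) of the second derivative of the area density, which is well defined in $[-\infty,0]$. The proofs of Proposition \ref{criterion} and Theorem \ref{linear} are pointwise and apply unchanged. Neither completeness nor properness is required.
\end{remark}

\vspace{.2in}

\section{Projectively induced variations}

\noindent In this section $M$ is compact. The Fubini-Study form is $\omega_{FS}=c\,dd^c\log|Z|^2$ in homogeneous coordinates, where $c>0$ is a normalizing constant. A Hermitian matrix $A$ of size $N+1$ defines the flow $\Phi_t[Z]=[e^{tA}Z]$ on $\CP^N$, whose generator is $J_{FS}$ applied to a Killing field. Set
\begin{equation*}
\sigma_A=\frac{d}{dt}\Big|_{t=0}\Phi_t^*\omega_{FS}=2c\,dd^c\frac{\langle AZ,Z\rangle}{|Z|^2}.
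\end{equation*}

\begin{lemma}\label{hermitian}
Let $y\in\CP^N$ and let $Q$ be a $J_{FS}$-invariant quadratic form on $T_y\CP^N$. Then there is a Hermitian $A$ with $\sigma_A(Y,J_{FS}Y)=Q(Y)$ for all $Y\in T_y\CP^N$.
\end{lemma}

\textbf{Proof:} After a unitary change of coordinates, $y=[1:0:\dots:0]$. In the affine coordinates $z$ at $y$ we have $Q(Y)=\langle BY,Y\rangle$ with $B$ Hermitian. For $A=0\oplus B$, the function $\langle AZ,Z\rangle/|Z|^2$ equals $\langle Bz,z\rangle+O(|z|^4)$. Hence $\sigma_A(Y,J_{FS}Y)=8c\,Q(Y)$ at $y$, and we divide $A$ by $8c$.
\hfill Q.E.D.

\begin{theorem}\label{projective}
Let $M$ be compact, $\rho\in\HH$, and let $\iota:M\to\CP^N$ be a smooth map such that $\iota^*\omega_{FS}$ tames $J$. If $\A''(0)\geq0$ along $\bar\omega_\rho+t\,\iota^*\sigma_A$ for every Hermitian matrix $A$, then $F$ is $J$-holomorphic.
\end{theorem}

\textbf{Proof:} We verify (\ref{rich}) for the forms $\iota^*\sigma_A$. Fix $a\in T_p^*M$ and put $H(X)=a(X)^2+a(JX)^2$. At $p$ write $\iota_*=L+K$, with $L$ complex linear and $K$ antilinear, so that $\iota_*JX=J_{FS}(LX-KX)$. For a real $(1,1)$-form $\sigma$ on $\CP^N$ the pairing $\sigma(\cdot,J_{FS}\,\cdot)$ is symmetric. Denoting its quadratic form by $Q_\sigma$, we get
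\begin{equation}\label{split}
(\iota^*\sigma)(X,JX)=Q_\sigma(LX)-Q_\sigma(KX).
\end{equation}
With $\sigma=\omega_{FS}$, the taming hypothesis becomes $|KX|<|LX|$ for $X\neq0$. In particular $L$ is injective. Let $\Pi$ be the orthogonal projection onto the image of $L$, and put $R=L^{-1}\Pi$ and $C=RK$. Then $RL$ is the identity, and $|LCX|\leq|KX|<|LX|$ for $X\neq0$. So $C$ has operator norm less than $1$ for the norm $X\mapsto|LX|$, and
\begin{equation*}
Q(Y)=\sum_{j\geq0}H(C^jRY)
\end{equation*}
converges to a quadratic form on $T_{\iota(p)}\CP^N$. It is $J_{FS}$-invariant, since $H$ is $J$-invariant and each $C^jR$ is linear or antilinear. The difference $Q(LX)-Q(KX)$ telescopes to $H(X)$. By Lemma \ref{hermitian} and (\ref{split}), some $\iota^*\sigma_A$ satisfies (\ref{rich}), and Proposition \ref{criterion} concludes the proof.
\hfill Q.E.D.

\vspace{.1in}

\noindent In each of Theorems 4.1, 5.1 and 6.1 of \cite{AS1}, the hypothesis gives $\A''(0)\geq0$ in the directions $\iota^*\sigma_A$ for a particular embedding $\iota$. It only remains to see that $\iota^*\omega_{FS}$ tames $J$.

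\noindent In Theorems 4.1 and 6.1 the embedding is holomorphic, so this is automatic. In particular Theorem 6.1 holds for every one of the Kodaira embeddings considered there, and Tian's approximation theorem is not needed.

\noindent Theorem 5.1 is stated in terms of the Borthwick-Uribe embeddings $\iota_k$ attached to the compatible form $\bar\omega_\rho$. With the normalization of \cite{AS1} they satisfy $\|\frac1k\iota_k^*\omega_{FS}-\bar\omega_\rho\|_{C^0}=O(1/k)$ (\cite{BU}, Theorem 1.1). Hence $\iota_k^*\omega_{FS}$ tames $J$ for all large $k$. The threshold depends on the sequence $\iota_k$ but not on $F$.

\vspace{.2in}

\end{document}
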